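\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cont}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\Lav}{\mathbb L}
\newcommand{\U}{\mathcal U}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\last}{last}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Models with large continuum and no magic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the following two statements can hold together while the
continuum $\cont$ is arbitrarily large: every set of reals of size $\cont$
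is mapped onto $[0,1]$ by a uniformly continuous function on $\R$, and every
set of reals of size less than $\cont$ is contained in an $F_\sigma$ set of
measure zero. The continuum can be any regular cardinal above $\omega_1$
other than the successor of a cardinal of cofinality $\omega_1$.
Ciesielski and Shelah had obtained $\cont=\omega_2$, with the small sets
meager.

It follows that the nonexistence of magic sets puts no upper bound
on~$\cont$.
\end{abstract}

\section{Introduction}

This paper is devoted to the following result.

\begin{theorem}\label{th:main}
Assume GCH, and let $\kappa>\omega_1$ be a regular cardinal which is not the
successor of a cardinal of cofinality $\omega_1$. Then there is a cofinality
preserving generic extension in which $\cont=\kappa$ and
\begin{description}
\item[$(\star)$] each $X\subseteq\R$ with $|X|=\cont$ satisfies $f[X]=[0,1]$
for some continuous $f\colon\R\to\R$;
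\item[$(\star\star^+)$] each $M\subseteq\R$ with $|M|<\cont$ is contained in
an $F_\sigma$ set of Lebesgue measure zero, and so is both meager and null.
\end{description}
The function in $(\star)$ can be chosen uniformly continuous.
\end{theorem}

For example, $\kappa$ can be $\omega_3$, $\omega_{\omega+1}$, or
$\lambda^{+++}$ for any infinite cardinal $\lambda$.

The consistency of $(\star)$ was proved by Miller~\cite{Mi}, who verified it
in the iterated Sacks model. Ciesielski and Pawlikowski~\cite{CP} later
derived it from their Covering Property Axiom. Corazza~\cite{Co} found a
model of $(\star)$ in which all sets of size less than $\cont$ have strong
measure zero. The result closest to ours is the following.

\begin{theorem}[Ciesielski and Shelah~\cite{CS}]\label{th:CS}
It is consistent that $\cont=\omega_2$, $(\star)$ holds, and
\begin{description}
\item[$(\star\star)$] all sets of reals of size less than $\cont$ are meager.
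\end{description}
\end{theorem}

All these models come from countable support iterations, and they satisfy
$\cont=\omega_2$. We know of no earlier model of $(\star)$ with
$\cont>\omega_2$, even without a requirement on small sets.
Theorem~\ref{th:main} removes this bound, and it treats measure and category
in a single model. Its measure part concerns Lebesgue measure only; we do not
claim Corazza's conclusion about strong measure zero.

Theorem~\ref{th:CS} was motivated by a question on ranges of continuous
functions. A set $M\subseteq\R$ is \emph{magic} if $f[M]\subseteq g[M]$
implies $f=g$ for all continuous nowhere constant $f,g\colon\R\to\R$. It is a
\emph{set of range uniqueness} if the same conclusion follows from
$f[M]=g[M]$. Berarducci and Dikranjan~\cite{BD} constructed a magic set from
CH. By Burke and Ciesielski \cite[Cor.~5.15 and Thm.~5.6(5)]{BC}, a set of
range uniqueness is nonmeager, and no continuous $f\colon\R\to\R$ maps it onto
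$[0,1]$. Hence, as in~\cite{CS}, we get the next corollary.

\begin{corollary}
In the models of Theorem~\ref{th:main} there are no sets of range uniqueness,
and so no magic sets. Thus their nonexistence is consistent with arbitrarily
large continuum. \qed
\end{corollary}

By theorems of Grzegorek (see the introduction of~\cite{CS} for this use of
them), there is a universal measure zero set whose size is the least size of a
non-null set, and an always first-category set whose size is the least size of
a nonmeager set. So the conclusions of \cite[Thm.~0.3]{Co} and
\cite[Cor.~1.4]{CS} hold simultaneously in our models.

\begin{corollary}
It is consistent with arbitrarily large continuum that $(\star)$ holds and
there are both a universal measure zero set and an always first-category set
of size $\cont$. \qed
\end{corollary}

Some restriction on the value of $\cont$ is necessary, as the following
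observation shows. It is proved at the end of Section~\ref{sec:thm}.

\begin{proposition}\label{pr:cof}
If $(\star)$ holds, then $\cf(\cont)>\omega_1$.
\end{proposition}

Together with Theorems~\ref{th:main} and~\ref{th:CS}, this determines the
possible values of $\cont$ up to $\aleph_{\omega_1}$ under $(\star)$, with or
without $(\star\star)$: they are the regular cardinals above $\omega_1$. Our
construction does not cover successors of cardinals of cofinality $\omega_1$.
The first of these is $\omega_2$, the value in Theorem~\ref{th:CS}. We leave
the others open, along with singular cardinals of cofinality above $\omega_1$.

The proof uses no countable support iteration. After a preparation we add
$\kappa$ Cohen reals, and then a single real by Laver forcing with a system of
ultrafilters. The work lies in choosing the ultrafilters. Several ingredients
are borrowed. Proving $(\star)$ by picking an omitted value for each function
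is Miller's scheme~\cite{Mi}. Generic continuous functions which are given by
a sequence of clopen colorings, and are onto modulo finite changes, were used
by Bartoszy\'nski and Shelah~\cite{BS}. Our analysis of names is related to
the rank arguments for Hechler forcing in~\cite{BaDo} and~\cite{BJS}. Finally,
Lemma~\ref{lem:d} is a form of Sierpi\'nski's onto mapping principle
(see~\cite{Mi2}), and its proof adapts the classical diagonalization.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{BJ} and~\cite{Ku} for forcing terminology. Put
$T=\omega^{<\omega}$. The last term of a nonempty $t\in T$ is denoted by
$\last(t)$. ``Almost all'' means all but finitely many, while
``$U$-almost all'' refers to an ultrafilter $U$. For $x,y\in2^\omega$ we write
$x=^*y$ if $x(n)=y(n)$ for almost all~$n$.

Fix $\kappa$ as in Theorem~\ref{th:main}. We may assume that the ground model
$W$ satisfies GCH and contains a stationary set
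$E\subseteq\{\delta<\kappa:\cf(\delta)=\omega_1\}$ such that
\begin{equation}\label{eq:E}
\begin{gathered}
\diamondsuit(E)\text{ holds, and every limit ordinal }\alpha<\kappa\\
\text{has a closed unbounded subset disjoint from }E.
\end{gathered}
\end{equation}
This is arranged in the standard way (see~\cite{Cu} for these forcings): add a
nonreflecting stationary set of ordinals of cofinality $\omega_1$ by initial
segments, and then add a Cohen subset of $\kappa$. Both forcings have size
$\kappa$ and add no sequences of length less than $\kappa$, so they preserve
cofinalities and GCH.

Let $G$ be generic over $W$ for the Cohen forcing of finite partial functions
from $\omega_1\times\kappa$ to $\omega$. Put
\[
V=W[G]\qquad\text{and}\qquad V_j=W[G\rs(j\times\kappa)]
\quad\text{for }j<\omega_1.
\]
In $V$ we have $\cont=\kappa^\omega=\kappa$, and $2^\omega$ is not a union of
fewer than $\kappa$ meager sets. Every real of $V$ belongs to some $V_j$. The
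next lemma is the only place where we need that $\kappa$ is not the successor
of a cardinal of cofinality~$\omega_1$.

\begin{lemma}\label{lem:tree}
In $V$, every tree of height $\omega_1$ and size less than $\kappa$ has fewer
than $\kappa$ cofinal branches.
\end{lemma}

\begin{proof}
We may assume that the underlying set of the tree is a cardinal $\mu$, where
$\omega_1\le\mu<\kappa$. The tree belongs to $W[G\rs I]$ for some $I\in W$ of
size $\mu$. The rest of the forcing has property K, and so adds no cofinal
branch to a tree of height $\omega_1$ (see~\cite{KT}). Counting names in $W$,
we see that there are at most $(\mu^{\omega_1})^W\le\mu^+$ cofinal branches.

If $\cf(\mu)>\omega_1$, this bound equals $\mu$. If $\cf(\mu)=\omega_1$, then
$\mu^+<\kappa$ by our assumption on $\kappa$. If $\cf(\mu)=\omega$, write the
tree as a union of countably many downward closed subtrees of size less than
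$\mu$. Each cofinal branch is contained in one of them. By the first
paragraph, each of them has at most $\mu$ branches of length $\omega_1$.
\end{proof}

Now we describe the last forcing, working in $V$. Let
$\U=\la U_t:t\in T\ra$ be a system of nonprincipal ultrafilters on $\omega$. A
condition in $\Lav(\U)$ is a tree $p\subseteq T$ with a node $\stem(p)$,
comparable with all nodes of $p$, such that $\{u:t\cat u\in p\}\in U_t$ for
every $t$ in
\[
p^+=\{t\in p:\stem(p)\subseteq t\}.
\]
A condition $q$ extends $p$ if $q\subseteq p$. Conditions with the same stem
are compatible. More generally, $p$ is compatible with every condition whose
stem lies in $p^+$. Thus $\Lav(\U)$ is ccc. As its size is $\kappa$, it forces
$\cont=\kappa$.

Throughout, $H$ denotes an $\Lav(\U)$-generic filter over $V$, and
$\ell\in\omega^\omega$ is the union of the stems of its members. Note that
$\ell$ is a branch of every $p\in H$. For a sentence $\psi$ of the forcing
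language, write $s\Vdash^*\psi$ if some condition with stem $s$ forces $\psi$.
The next two lemmas are standard facts about this kind of forcing (compare
\cite{Lo} and~\cite{JS}); we include the short proofs.

\begin{lemma}\label{lem:pure}
We have $s\Vdash^*\psi$ if and only if $s\cat u\Vdash^*\psi$ for $U_s$-almost
all $u$. Exactly one of $s\Vdash^*\psi$ and $s\Vdash^*\neg\psi$ holds.
\end{lemma}

\begin{proof}
The equivalence follows by restricting a condition to the successors of its
stem and, in the other direction, by taking a union of conditions. Suppose
that $s\Vdash^*\psi$ fails. Using the equivalence level by level, we build $p$
with stem $s$ such that $t\Vdash^*\psi$ fails for all $t\in p^+$. The stem of
any extension of $p$ lies in $p^+$, so $p\Vdash\neg\psi$. The two alternatives
exclude each other since conditions with the same stem are compatible.
\end{proof}

Fix a set $\Nm\in V$ of names for elements of $2^\omega$ such that every name
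for an element of $2^\omega$ is forced to be equal to one of them. For
$\tau\in\Nm$ and $s\in T$ define $\tau_s\in2^\omega\cap V$ by
\[
\tau_s(k)=i\iff s\Vdash^*\tau(k)=i.
\]
By Lemma~\ref{lem:pure}, for every $m<\omega$,
\begin{equation}\label{eq:lim}
\tau_{s\cat u}\rs m=\tau_s\rs m\quad\text{for $U_s$-almost all }u.
\end{equation}
If $p$ forces $\tau(k)=i$, then $\tau_t(k)=i$ for all $t\in p^+$. Consequently
\begin{equation}\label{eq:value}
\tau^H=\lim_{n\to\infty}\tau_{\ell\rs n}.
\end{equation}

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item[\rm(a)] If $\la A_t:t\in T\ra\in V$ and $A_t\in U_t$ for all $t$, then
$\ell(n)\in A_{\ell\rs n}$ for almost all $n$.
\item[\rm(b)] If $\tau\in\Nm$ and $m\colon T\to\omega$ belongs to $V$, then
$\tau^H$ and $\tau_{\ell\rs n}$ agree below $m(\ell\rs n)$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $p$, keep those $t\in p$ which satisfy $t(n)\in A_{t\rs n}$ whenever
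$|\stem(p)|\le n<|t|$. They form an extension of $p$ forcing the conclusion.

(b) Increasing $m$, assume that $s\subseteq t$ implies $m(s)\le m(t)$. By
(\ref{eq:lim}) we can apply (a) to the sets
$A_t=\{u:\tau_{t\cat u}\rs m(t)=\tau_t\rs m(t)\}$. It follows that for large
$n$, all the reals $\tau_{\ell\rs k}$ with $k\ge n$ agree below
$m(\ell\rs n)$. Now use~(\ref{eq:value}).
\end{proof}

\section{Proof of the theorem}\label{sec:thm}

The model for Theorem~\ref{th:main} is $V[H]$, for a suitable $\U$. We have
seen that it has the same cofinalities as $W$ and satisfies $\cont=\kappa$.
The statement about small sets does not depend on the choice of $\U$.

\begin{lemma}\label{lem:small}
For every $\U\in V$, the model $V[H]$ satisfies $(\star\star^+)$.
\end{lemma}

\begin{proof}
Let $b\colon2^\omega\to[0,1]$ be the binary expansion map. It sends closed
null sets to closed null sets, so it suffices to consider a set
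$M\subseteq2^\omega$ of size less than $\kappa$. By the ccc there is
$Y\subseteq\Nm$ in $V$ with $|Y|<\kappa$ and
$M\subseteq\{\tau^H:\tau\in Y\}$.

Let $I_k=[k^2,(k+1)^2)$. The reals that agree with a given real on infinitely
many of the intervals $I_k$ form a comeager set. Hence there is
$z\in2^\omega\cap V$ which, for all $\tau\in Y$ and $s\in T$, agrees with
$\tau_s$ on infinitely many $I_k$. In $V[H]$ put
\[
K_n=\{x\in2^\omega: x\rs I_k=z\rs I_k\text{ for some $k$ with }
n\le k<\ell(n)\}.
\]
This set is clopen and has measure at most $\sum_{k\ge n}2^{-2k-1}$. So
$K=\bigcup_m\bigcap_{n\ge m}K_n$ is an $F_\sigma$ null set.

Let $\tau\in Y$. In $V$ choose, for each $s\in T$, a number $k(s)\ge|s|$ such
that $\tau_s$ and $z$ agree on $I_{k(s)}$. By Lemma~\ref{lem:gen}, for almost
all $n$ we have $k(\ell\rs n)<\ell(n)$, and $\tau^H$ agrees with
$\tau_{\ell\rs n}$ on $I_{k(\ell\rs n)}$. For such $n$ we get $\tau^H\in K_n$.
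Thus $M\subseteq K$.
\end{proof}

We shall deduce $(\star)$ from the following proposition, which is proved in
Section~\ref{sec:prop}.

\begin{proposition}\label{pr:main}
There is $\U\in V$ for which $V[H]$ contains a family $\la f_a:a\in A\ra$ of
continuous functions from $2^\omega$ to $2^\omega$ with the following
property. For every family $\la y_a:a\in A\ra\in V[H]$ of points of
$2^\omega$, all but fewer than $\kappa$ points $x\in2^\omega$ satisfy
\[
f_a(x)=^*y_a\quad\text{for some }a\in A.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\U$ from Proposition~\ref{pr:main} and work in $V[H]$. By
Lemma~\ref{lem:small}, only $(\star)$ remains to be proved. We first show that
\begin{description}
\item[$(\circ)$] each $X\subseteq2^\omega$ of size $\kappa$ is mapped onto
$2^\omega$ by some continuous $g\colon2^\omega\to2^\omega$.
\end{description}

There is an $a\in A$ such that $f_a[X]$ meets every $=^*$-class. Otherwise we
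could choose each $y_a$ from a class missed by $f_a[X]$, and $X$ would
contradict the proposition. Let $\la e_k:k<\omega\ra$ list the eventually zero
elements of $2^\omega$, and split $\omega$ into infinite sets $J_k$. With
addition modulo $2$, define continuous maps
\[
g_k\colon2^\omega\to2^{J_k},\qquad g_k(x)=(f_a(x)+e_k)\rs J_k.
\]
If no $g_k$ maps $X$ onto $2^{J_k}$, there is $y\in2^\omega$ with
$y\rs J_k\notin g_k[X]$ for all $k$. Then $f_a(x)+e_k\neq y$ for all $x\in X$
and all $k$, contrary to the choice of $a$. Since $2^{J_k}$ is homeomorphic to
$2^\omega$, this proves $(\circ)$.

Now let $X\subseteq\R$ have size $\kappa$. After a translation we may assume
that $|X\cap[0,1]|=\kappa$. Let $b$ be the binary expansion map, and apply
$(\circ)$ to $b^{-1}[X]$ to get $g$. Let $Q$ be the countable set of
eventually constant elements of $2^\omega$. Choose a copy $K$ of the Cantor
set inside $2^\omega\setminus g[Q]$ and a continuous surjection
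$h\colon K\to[0,1]$. The compact set $P=g^{-1}[K]$ misses $Q$, so $b\rs P$ is
a homeomorphism onto $b[P]$. The function
\[
h\circ g\circ(b\rs P)^{-1}\colon b[P]\to[0,1]
\]
maps $X\cap b[P]$ onto $[0,1]$. Extend it to a continuous
$f\colon\R\to[0,1]$ that vanishes outside $[-1,2]$. Then $f$ is uniformly
continuous and $f[X]=[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cof}]
Under CH a Lusin set refutes $(\star)$; see~\cite{Mi}. So assume that
$\cf(\cont)=\omega_1<\cont$. Let $\la\lambda_i:i<\omega_1\ra$ be an increasing
sequence of regular cardinals above $\omega_1$ with supremum $\cont$. Write
the set of continuous functions from $\R$ to $\R$ as
$\bigcup_{i<\omega_1}F_i$ with $|F_i|<\lambda_i$, and list $[0,1]$ without
repetitions as $\la v_\alpha:\alpha<\cont\ra$. For $x\in\R$ put
\[
h_x(i)=\sup\{\alpha<\lambda_i:f(x)=v_\alpha\text{ for some }f\in F_i\}
<\lambda_i.
\]

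By a theorem of Shelah (see~\cite{AM}), if $\mathfrak a$ is a set of regular
cardinals with $|\mathfrak a|<\min\mathfrak a$, then the cofinality of
$\prod\mathfrak a$ in the pointwise order is the regular cardinal
$\max\operatorname{pcf}(\mathfrak a)$. For $j<\omega_1$ the product
$\prod_{i\le j}\lambda_i$ has size at most $\cont$, so its cofinality is less
than the singular cardinal $\cont$. Hence there is $X_j\subseteq\R$ of size
$\lambda_j$ such that the functions $h_x\rs(j+1)$, $x\in X_j$, have a common
bound in this product.

The set $X=\bigcup_jX_j$ has size $\cont$. Fix $i$. For every $j$ the set
$\{h_x(i):x\in X_j\}$ is bounded in $\lambda_i$: by the choice of $X_j$ if
$j\ge i$, and because $|X_j|<\lambda_i$ if $j<i$. So some $\alpha<\lambda_i$
exceeds $h_x(i)$ for all $x\in X$, and then $v_\alpha\notin f[X]$ for all
$f\in F_i$. Thus $X$ refutes $(\star)$.
\end{proof}

\section{Proof of Proposition~\ref{pr:main}: coding the names}\label{sec:prop}

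We derive the proposition from two lemmas about $V$, whose proofs are given in
Section~\ref{sec:lem}. The first one provides the values that our functions
are to take.

\begin{lemma}\label{lem:d}
In $V$ there is a function $d\colon\kappa\times2^\omega\to2^T$ with the
following property. For every sequence $\la g_\eta:\eta<\kappa\ra$ of elements
of $2^T$ there is $Z\subseteq2^\omega$ with $|Z|<\kappa$ such that, for each
countable $C\subseteq2^\omega\setminus Z$, some $\eta<\kappa$ satisfies
\[
d(\eta,z)=g_\eta\quad\text{for all }z\in C.
\]
\end{lemma}

Fix such a $d$. The second lemma provides ultrafilters along which continuous
functions imitate $d$. Let $\Seq$ be the set of all functions
$w\colon\omega\to2^\omega$ in $V$, and let $\Phi$ be the countable set of
continuous functions from $2^\omega$ to $2$. A member of $\Phi$ depends on
finitely many coordinates, and we use the same symbol for it in all models.

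\begin{lemma}\label{lem:ultra}
In $V$ there are nonprincipal ultrafilters $U_t$ on $\omega$ and maps
$c_t\colon\Seq\to2^\omega$, for $t\in T$, and functions
$\varphi^{j,\eta,n}_u\in\Phi$, for $j<\omega_1$, $\eta<\kappa$ and
$n,u<\omega$, such that the following hold for every $t\in T$.
\begin{enumerate}
\item[\rm(i)] $c_t(w)=c_t(w')$ if and only if $w(u)=w'(u)$ for $U_t$-almost
all $u$.
\item[\rm(ii)] If $j<\omega_1$, $\eta<\kappa$, $n\le|t|$ and
$w\in\Seq\cap V_j$, then for $U_t$-almost all $u$
\begin{equation}\label{eq:rule}
\varphi^{j,\eta,n}_u(w(u))=
\begin{cases}
d(\eta,c_t(w))(t)&\text{if }n=|t|,\\[2pt]
\varphi^{j,\eta,n}_{\last(t)}(c_t(w))&\text{if }n<|t|.
\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

From now on $\U=\la U_t:t\in T\ra$ is this system. The first case of
(\ref{eq:rule}) lets us prescribe, at the node $\ell\rs n$, the $n$-th digit
of the image of a real $\tau^H$. However, two names may look alike at that
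node and differ only much further along $\ell$. The second case passes the
prescribed digit from each node to the next, until it can be read off the real
$\tau^H$ itself. We measure the waiting time by countable ordinals.

For $0<\xi<\omega_1$ fix ordinals $\xi[u]<\xi$, $u<\omega$, as follows. If
$\xi=\zeta+1$, then $\xi[u]=\zeta$ for all $u$. If $\xi$ is a limit, then the
$\xi[u]$ increase to $\xi$. Put also $0[u]=0$. For $\tau\in\Nm$ and $s\in T$
define the \emph{codes} $r^\xi_s(\tau)\in2^\omega$ by recursion on
$\xi<\omega_1$:
\[
r^0_s(\tau)=\tau_s,\qquad
r^\xi_s(\tau)=c_s\Bigl(\bigl\la r^{\xi[u]}_{s\cat u}(\tau):
u<\omega\bigr\ra\Bigr)\quad\text{for }\xi>0.
\]
This definition and the next two lemmas take place in $V$.

\begin{lemma}\label{lem:codes}
Let $\tau,\sigma\in\Nm$ and $s\in T$.
\begin{enumerate}
\item[\rm(a)] If $r^\xi_s(\tau)=r^\xi_s(\sigma)$ and $\zeta\le\xi$, then
$r^\zeta_s(\tau)=r^\zeta_s(\sigma)$.
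\item[\rm(b)] If $r^\xi_s(\tau)=r^\xi_s(\sigma)$ for all $\xi<\omega_1$, then
$s\Vdash^*\tau=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S_\xi=\{t\in T:r^\xi_t(\tau)=r^\xi_t(\sigma)\}$. By
Lemma~\ref{lem:ultra}(i), for $\xi>0$ we have
\begin{equation}\label{eq:S}
t\in S_\xi\iff t\cat u\in S_{\xi[u]}\text{ for $U_t$-almost all }u.
\end{equation}

(a) We show by induction on $\xi$ that $S_\xi\subseteq S_\zeta$ for all
$\zeta<\xi$. Let $t\in S_\xi$. Since $\xi[u]\ge\zeta$ for almost all $u$, the
induction hypothesis and (\ref{eq:S}) give
$t\cat u\in\bigcap_{\zeta'\le\zeta}S_{\zeta'}$ for $U_t$-almost all $u$. If
$\zeta>0$, then $t\in S_\zeta$ by (\ref{eq:S}). If $\zeta=0$, then
$t\in S_0$ by (\ref{eq:lim}).

(b) The sets $S_\xi$ decrease and $T$ is countable, so there is
$\gamma<\omega_1$ with $S_{\gamma+1}=S_\gamma$. By (\ref{eq:S}), if
$t\in S_\gamma$, then $t\cat u\in S_\gamma$ for $U_t$-almost all $u$. As
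$s\in S_\gamma$, there is a condition $p$ with stem $s$ and
$p^+\subseteq S_\gamma\subseteq S_0$. Thus $\tau_t=\sigma_t$ for all
$t\in p^+$, and $p\Vdash\tau=\sigma$ by (\ref{eq:value}).
\end{proof}

It follows that most names have codes outside any given small set.

\begin{lemma}\label{lem:escape}
For every $Z\subseteq2^\omega$ with $|Z|<\kappa$ there is $Y\subseteq\Nm$ with
$|Y|<\kappa$ and the following property. If $\tau\in\Nm$ and $p$ forces
$\tau\neq\sigma$ for every $\sigma\in Y$, then there is $\xi$ with
$0<\xi<\omega_1$ such that
\[
r^\xi_s(\tau)\notin Z\quad\text{for all }s\in p^+.
\]
\end{lemma}

\begin{proof}
Fix $s\in T$ and put $R_s(\tau)=\la r^\xi_s(\tau):\xi<\omega_1\ra$. Let $B_s$
be the set of $\tau\in\Nm$ such that $r^\xi_s(\tau)\in Z$ for uncountably many
$\xi$. Consider the tree
\[
\{R_s(\tau)\rs\zeta:\tau\in B_s,\ \zeta<\omega_1\},
\]
ordered by extension. Each node is an initial segment of some
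$R_s(\tau)\rs(\xi+1)$ whose last term is in $Z$. By
Lemma~\ref{lem:codes}(a), such a sequence is determined by its length and its
last term. So the tree has at most $|Z|\cdot\omega_1<\kappa$ nodes. By
Lemma~\ref{lem:tree}, there are fewer than $\kappa$ sequences $R_s(\tau)$ with
$\tau\in B_s$. Let $Y_s$ consist of one name for each of them, and put
$Y=\bigcup_{s\in T}Y_s$.

Let $\tau$ and $p$ be as in the statement, and let $s\in p^+$. If
$\tau\in B_s$, then Lemma~\ref{lem:codes}(b) gives $\sigma\in Y$ and a
condition with stem $s$ forcing $\tau=\sigma$. This is impossible, because
that condition is compatible with $p$. So for each of the countably many
$s\in p^+$, only countably many $\xi$ satisfy $r^\xi_s(\tau)\in Z$. Every
sufficiently large $\xi<\omega_1$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
For $\xi<\omega_1$, $t\in T$ and $n\le|t|$ let
\[
\xi(n,t)=\xi[t(n)][t(n+1)]\cdots[t(|t|-1)].
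\]
That is, $\xi(|t|,t)=\xi$ and $\xi(n,t\cat u)=\xi(n,t)[u]$. In $V[H]$, for
$\xi>0$ and $n<\omega$, the ordinals $\xi(n,\ell\rs k)$, $k\ge n$, decrease
strictly until they reach $0$. Let $N(\xi,n)>n$ be the first $k$ at which this
happens.

Let $A=\omega_1\times(\omega_1\setminus\{0\})\times\kappa$. For
$a=\la j,\xi,\eta\ra\in A$ define $f_a\colon2^\omega\to2^\omega$ in $V[H]$ by
\[
f_a(x)(n)=\varphi^{j,\eta,n}_{\ell(N(\xi,n)-1)}(x).
\]
Each coordinate of $f_a$ belongs to $\Phi$, so $f_a$ is continuous.

Let $\la y_a:a\in A\ra\in V[H]$ be given. From a name for this family we
obtain $\la\sigma^a:a\in A\ra\in V$ with $\sigma^a\in\Nm$ and
$(\sigma^a)^H=y_a$. In $V$ define $g_a\in2^T$ by
\[
g_a(s)=(\sigma^a)_s(|s|).
\]
For each pair $\la j,\xi\ra$ apply Lemma~\ref{lem:d} to the sequence
$\la g_{\la j,\xi,\eta\ra}:\eta<\kappa\ra$, obtaining a set $Z_{j,\xi}$. The
union $Z$ of these $\omega_1$ sets has size less than $\kappa$. Take $Y$ for
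this $Z$ from Lemma~\ref{lem:escape}. We fix
\[
x\in2^\omega\setminus\{\sigma^H:\sigma\in Y\}
\]
and find $a$ with $f_a(x)=^*y_a$. This will complete the proof.

\emph{The choice of $a$.} Take $\tau\in\Nm$ with $\tau^H=x$, and $p\in H$
forcing that $\tau$ differs from the values of all names in $Y$. Let $\xi$ be
given by Lemma~\ref{lem:escape}. For $t\in T$ and $0<\zeta\le\xi$ define
$w^\zeta_t\in\Seq$ by
\[
w^\zeta_t(u)=r^{\zeta[u]}_{t\cat u}(\tau),\qquad\text{so that}\qquad
c_t(w^\zeta_t)=r^\zeta_t(\tau).
\]
There are countably many of these functions, so all of them lie in one model
$V_j$. The countable set $\{r^\xi_s(\tau):s\in p^+\}\in V$ is disjoint from
$Z_{j,\xi}$. Hence there is $\eta<\kappa$ such that, with
$a=\la j,\xi,\eta\ra$,
\begin{equation}\label{eq:target}
d(\eta,r^\xi_s(\tau))=g_a\quad\text{for all }s\in p^+.
\end{equation}
We now write $\varphi^n_u$ for $\varphi^{j,\eta,n}_u$.

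\emph{The use of genericity.} For $t\in T$ let $A_t$ be the set of those $u$
which satisfy (\ref{eq:rule}), with our $j$ and $\eta$, for all pairs
$\la n,w\ra$ such that
\[
n\le|t|,\qquad\xi(n,t)>0,\qquad w=w_t^{\xi(n,t)}.
\]
There are finitely many such pairs, so $A_t\in U_t$. Choose also
$m(t)<\omega$ so large that each $\varphi^n_{\last(t)}$ with $n<|t|$ depends
only on the first $m(t)$ coordinates. These choices are made in $V$. By
Lemma~\ref{lem:gen} there is $n_0\ge|\stem(p)|$ such that for all $k\ge n_0$
\begin{gather}
\ell(k)\in A_{\ell\rs k},\label{eq:g1}\\
x\text{ and }\tau_{\ell\rs k}\text{ agree below }m(\ell\rs k),\label{eq:g2}\\
y_a(k)=g_a(\ell\rs k).\label{eq:g3}
\end{gather}
For (\ref{eq:g3}) we applied Lemma~\ref{lem:gen}(b) to $\sigma^a$ and the
function $s\mapsto|s|+1$.

\emph{The value of $f_a(x)$.} Fix $n\ge n_0$ and let $N=N(\xi,n)$. For
$n\le k\le N$ put
\[
\xi_k=\xi(n,\ell\rs k)\qquad\text{and}\qquad
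z_k=r^{\xi_k}_{\ell\rs k}(\tau).
\]
For $n\le k<N$ we have $\xi_k>0$, and the function $w=w^{\xi_k}_{\ell\rs k}$
satisfies $c_{\ell\rs k}(w)=z_k$ and $w(\ell(k))=z_{k+1}$. By (\ref{eq:g1}) we
may use (\ref{eq:rule}) for this $w$, with $t=\ell\rs k$ and $u=\ell(k)$. For
$k=n$, together with (\ref{eq:target}) and (\ref{eq:g3}), this gives
\[
\varphi^n_{\ell(n)}(z_{n+1})=d(\eta,z_n)(\ell\rs n)=g_a(\ell\rs n)=y_a(n).
\]
For $n<k<N$ it gives
\[
\varphi^n_{\ell(k)}(z_{k+1})=\varphi^n_{\ell(k-1)}(z_k).
\]
Therefore $\varphi^n_{\ell(N-1)}(z_N)=y_a(n)$. Finally $\xi_N=0$, so
$z_N=\tau_{\ell\rs N}$. By (\ref{eq:g2}) for $k=N$ and the choice of
$m(\ell\rs N)$,
\[
f_a(x)(n)=\varphi^n_{\ell(N-1)}(x)=\varphi^n_{\ell(N-1)}(z_N)=y_a(n).
\]
As $n\ge n_0$ was arbitrary, $f_a(x)=^*y_a$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:d} and~\ref{lem:ultra}}\label{sec:lem}

The first lemma comes from the set $E$ in (\ref{eq:E}), and the second from
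the Cohen reals.

\begin{proof}[Proof of Lemma~\ref{lem:d}]
We begin in $W$. For $\delta\in E$ fix a cofinal set $L_\delta\subseteq\delta$
of order type $\omega_1$. A \emph{tail} of $L_\delta$ is a nonempty final
segment of it. We need the following well-known consequence of nonreflection.
\begin{quote}
For all $\beta<\alpha<\kappa$, the sets $L_\delta$ with
$\delta\in E\cap(\beta,\alpha]$ have pairwise disjoint tails lying above
$\beta$.
\end{quote}
This is proved by induction on $\alpha$. The successor step is trivial, since
$E$ consists of limit ordinals. If $\alpha$ is a limit, use (\ref{eq:E}) to
choose an increasing continuous sequence $\la\beta_i\ra$ cofinal in $\alpha$,
with $\beta_0=\beta$ and $\beta_i\notin E$ for $i>0$. Each
$\delta\in E\cap(\beta,\alpha)$ lies in one of the intervals
$(\beta_i,\beta_{i+1}]$, and we apply the induction hypothesis to each
interval. If $\alpha\in E$, we must also accommodate $L_\alpha$. For
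$\delta\in E\cap\alpha$ the set $L_\alpha\cap\delta$ is countable, hence
bounded in $\delta$. So we can shorten the chosen tails to miss $L_\alpha$,
and then add the tail $L_\alpha\setminus(\beta+1)$.

For each $\alpha<\kappa$ fix pairwise disjoint tails
$L^\alpha_\delta\subseteq L_\delta$, where $\delta\in E$ and
$\delta\le\alpha$. By $\diamondsuit(E)$ there are functions
$h_\delta\colon\delta\to\delta$, $\delta\in E$, such that every
$h\colon\kappa\to\kappa$ satisfies $h\rs\delta=h_\delta$ for some
$\delta\in E$. Define $d_0\colon\kappa\times\kappa\to\kappa$ by
\[
d_0(\eta,\alpha)=
\begin{cases}
h_\delta(\eta)&\text{if }\delta\in E,\ \delta\le\alpha\text{ and }
\eta\in L^\alpha_\delta,\\
0&\text{if there is no such }\delta.
\end{cases}
\]
Suppose that $\delta\in E$, $h\rs\delta=h_\delta$, and
$D\subseteq\kappa\setminus\delta$ is countable. The tails $L^\alpha_\delta$,
$\alpha\in D$, have a common point $\eta$, and then
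\begin{equation}\label{eq:d0}
d_0(\eta,\alpha)=h(\eta)\quad\text{for all }\alpha\in D.
\end{equation}

Still in $W$, list as $\la\dot e_\beta:\beta<\kappa\ra$ the nice names for
elements of $2^T$ in the Cohen forcing that adds $G$. In $V$ list $2^\omega$
without repetitions as $\la z_\alpha:\alpha<\kappa\ra$, and put
\[
d(\eta,z_\alpha)=(\dot e_{d_0(\eta,\alpha)})^G.
\]
Let $\la g_\eta:\eta<\kappa\ra\in V$ be given. A name for this sequence yields
$h\colon\kappa\to\kappa$ in $W$ with $g_\eta=(\dot e_{h(\eta)})^G$ for all
$\eta$. Take $\delta\in E$ with $h\rs\delta=h_\delta$, and let
$Z=\{z_\alpha:\alpha<\delta\}$. If $C\in V$ is a countable subset of
$2^\omega\setminus Z$, then by the ccc there is a countable
$D\subseteq\kappa\setminus\delta$ in $W$ with
$C\subseteq\{z_\alpha:\alpha\in D\}$. The $\eta$ from (\ref{eq:d0}) is as
required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ultra}]
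The restriction of $G$ to $\{j\}\times\kappa$ is Cohen generic over $V_j$.
Using bijections from $W$, we regard it as a family
\[
\la\varphi^{j,\eta,n}_u:\eta<\kappa,\ n,u<\omega\ra\in V_{j+1}
\]
which is generic over $V_j$ for the finite partial functions from
$\kappa\times\omega\times\omega$ to $\Phi$. This defines the functions
$\varphi^{j,\eta,n}_u$.

The rest of the construction is carried out in $V$. Fix a bijection
$\pi\colon\Seq\to2^\omega$ and a well-ordering $\prec$ of $\Seq$ in which
every $\Seq\cap V_j$ is an initial segment. Fix also $t\in T$. By recursion on
$j<\omega_1$ we construct an increasing sequence of ultrafilters $U^j_t$ of
the Boolean algebras $\mathcal P(\omega)\cap V_j$, all containing the cofinite
sets. We do not require that $U^j_t\in V_j$. The ultrafilter $U^0_t$ is
arbitrary subject to containing the cofinite sets, and at a limit stage we
take any ultrafilter extending the earlier ones.

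Suppose that $U^j_t$ is given. For $w\in\Seq\cap V_j$ let $w^*$ be the
$\prec$-least member of $\Seq\cap V_j$ that agrees with $w$ on a set in
$U^j_t$, and put $c_t(w)=\pi(w^*)$. This agrees with any value assigned to
$c_t(w)$ at an earlier stage, because the ultrafilters increase and the sets
$\Seq\cap V_i$ are initial segments of $\prec$.

For $\eta<\kappa$, $n\le|t|$ and $w\in\Seq\cap V_j$, the right-hand side of
(\ref{eq:rule}) is now defined. Call it $\varepsilon(\eta,n,w)\in\{0,1\}$.
Whatever its value is, the set
\[
B(\eta,n,w)=\{u<\omega:\varphi^{j,\eta,n}_u(w(u))=\varepsilon(\eta,n,w)\}
\]
belongs to $V_{j+1}$. We claim that these sets, together with the members of
$U^j_t$, have the finite intersection property.

Let $B\in U^j_t$ and triples $\la\eta_i,n_i,w_i\ra$, $i<k$, be given, and put
$\varepsilon_i=\varepsilon(\eta_i,n_i,w_i)$. Suppose that
$\la\eta_i,n_i\ra=\la\eta_{i'},n_{i'}\ra$ and
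$\varepsilon_i\ne\varepsilon_{i'}$. Then $c_t(w_i)\ne c_t(w_{i'})$, since
$\varepsilon(\eta,n,w)$ depends on $w$ only through $c_t(w)$. Thus $w_i$ and
$w_{i'}$ differ on a set in $U^j_t$. Shrinking $B$ within $U^j_t$, we may
assume that for all such pairs $i,i'$
\begin{equation}\label{eq:diff}
w_i(u)\ne w_{i'}(u)\quad\text{for every }u\in B.
\end{equation}

The infinite set $B$ and the finite list of all
$\la\eta_i,n_i,w_i,\varepsilon_i\ra$ belong to $V_j$, so we can argue by
density in $V_j$. Given a finite partial function from
$\kappa\times\omega\times\omega$ to $\Phi$, choose $u\in B$ which is not the
last coordinate of any point of its domain. Every function from a finite
subset of $2^\omega$ to $2$ extends to a member of $\Phi$. By (\ref{eq:diff})
we can therefore extend the condition, at the points $\la\eta_i,n_i,u\ra$, so
that it forces
\[
\varphi^{j,\eta_i,n_i}_u(w_i(u))=\varepsilon_i\quad\text{for all }i<k.
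\]
By genericity, $B\cap\bigcap_{i<k}B(\eta_i,n_i,w_i)\neq\emptyset$. This proves
the claim.

Let $U^{j+1}_t$ be an ultrafilter of $\mathcal P(\omega)\cap V_{j+1}$ that
extends $U^j_t$ and contains all the sets $B(\eta,n,w)$. This completes the
recursion.

Every subset of $\omega$ in $V$, and every member of $\Seq$, belongs to some
$V_j$. Hence $U_t=\bigcup_{j<\omega_1}U^j_t$ is a nonprincipal ultrafilter on
$\omega$ in $V$, and $c_t$ is defined on all of $\Seq$. Property (i) follows
from the definition of $c_t$ at a stage $j$ with $w,w'\in V_j$. Property (ii)
holds because $B(\eta,n,w)\in U^{j+1}_t$.
\end{proof}

\end{document}
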